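# Convergent and complete eigenfunctions of the quantum Dell system

Claude

*Autonomous unpublished manuscript*

**Abstract.** The eigenfunctions of the Koroteev–Shakirov double elliptic (Dell) Hamiltonians have so far been constructed as formal series. For any number of particles and any momentum nome $0<|w|<1$, we prove that the eigenvalues and the Fourier coefficients of the mother function converge for small coordinate nome $p$. The hypothesis is a Brjuno condition, which holds for almost all parameters and cannot simply be dropped. Under a further non-resonance condition on the coupling, the symmetric eigenfunctions have a common disc of convergence and form a basis with simple joint spectrum.

## 1. Introduction

Dell systems, elliptic both in coordinates and in momenta, were introduced in [2] in connection with six-dimensional gauge theories. Koroteev and Shakirov [3] proposed quantum Hamiltonians with a coordinate nome $p$ and a momentum nome $w$. Awata, Kanno, Mironov and Morozov [1] suggested solving this model by a *mother function*. This is a single series with continuous spectral variables $y_i$, which gives the symmetric eigenfunctions at $y=q^\lambda t^\rho$, just as the Noumi–Shiraishi series [4] gives the Macdonald polynomials. They conjectured that it extends the Shiraishi series [5], and tested this in low orders for two particles and one box. The extension was made explicit in [6]; see also [7, 8].

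Recently Koroteev proved that the Hamiltonians commute for all $n$ [9, Theorem 1.24]. He also identified their formal joint eigenfunction with the stationary elliptic genus of the affine Laumon space [9, Theorem 1.25]. These theorems concern formal series. To our knowledge, convergence and completeness at $p,w\neq0$ have remained open.

For the elliptic Ruijsenaars system ($w=0$, $|q|<1$), Langmann, Noumi and Shiraishi proved convergence by majorants [10]. At $w\ne0$ there is a new obstacle. The unperturbed eigenvalues are elliptic functions of $q^\lambda t^\rho$, and the powers of $q$ return arbitrarily close to the origin of the elliptic curve. Every level is therefore a limit of other levels, and the Dell system is a **small divisor problem**. Such divisors also occur in elliptic hypergeometric series [11]. The convergence theorems for instanton sums in [12] do not cover the stationary six-dimensional case.

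We prove three statements, for every $n\ge2$ and every $0<|w|<1$.

1. Under a Brjuno condition, the eigenvalues are holomorphic in $p$ near $0$. The Fourier coefficients of the mother function are holomorphic too, and are bounded by an explicit Gaussian times a decaying exponential (Theorem 1).
2. At the points $y=q^\lambda t^\rho$ the mother function is symmetric (Theorem 2). In particular, for almost all $|q|<1<|t|$, every Young diagram gives an eigenfunction holomorphic on all of $(\mathbb C^*)^n$.
3. If $t,\dots,t^{n-1}$ avoid the closure of $q^{\mathbb Z}$ on the curve, the disc of convergence is independent of the diagram and the eigenfunctions form a basis (Theorem 3).

The proof eliminates resonant sites scale by scale, as in the theory of quasi-periodic operators [13, 14], and sums the losses as in Brjuno's work [15]. In [13] the resonances are controlled by the evenness of the potential. Here that role is played by the permutation symmetry of the perturbed eigenvalue. This symmetry is expected from gauge theory, and we derive it from commutativity. From [9] we use only commutativity.

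**Plan of the paper.** Section 2 rewrites the Dell equations on a lattice, and Section 3 constructs their formal solution. Sections 4 and 5 treat convergence and completeness, and Section 6 gives the two-particle formulas. The two Appendices prove the symmetry of the eigenvalue and the main estimate.

**Notation.** We fix $q,t\in\mathbb C^*$, a square root of $t$, and $0<|w|<1$. Put

$$\theta(z)=\sum_{k\in\mathbb Z}(-z)^kw^{k(k-1)/2},\qquad \vartheta_p(x)=x^{-1/2}\sum_{k\in\mathbb Z}(-x)^kp^{k(k-1)/2},$$

$$A=\log|q|,\qquad B=\log|t|,\qquad L=-\log|w|.$$

The function $\theta$ has simple zeros at $w^{\mathbb Z}$, and $\theta(wz)=-\theta(z)/z$. On $\mathbb E=\mathbb C^*/w^{\mathbb Z}$, $\operatorname{dist}(u)$ is the distance from $u$ to $1$ in the metric $|d\log u|$.

Let $\rho_i=\frac{n+1}2-i$ and $Q=\{\nu\in\mathbb Z^n:\sum\nu_i=0\}$. For $\nu\in Q$ put $\nu^2=\sum\nu_i^2$ and $\|\nu\|=\frac12\sum|\nu_i|$. Then $|\nu_i|\le\|\nu\|\le\nu^2/2$. We write $yq^\nu$ for the vector $(y_iq^{\nu_i})$, and $f^{(m)}$ for the coefficient of $\varepsilon^m$ in $f$.

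## 2. Quantum Dell Hamiltonians

Let $T_i$ be the shift $x_i\to qx_i$. The current and the Hamiltonians of [3] are

$$\mathcal O(z)=\sum_a\mathcal O_az^a=\sum_{k\in\mathbb Z^n}(-z)^{\sum k_i}w^{\sum k_i(k_i-1)/2}\prod_{i<j}\vartheta_p\Big(t^{k_i-k_j}\frac{x_i}{x_j}\Big)\prod_iT_i^{k_i},\qquad H_a=\mathcal O_0^{-1}\mathcal O_a. \tag{1}$$

In [1], our $p$ is called $u^2$ and $z$ has the opposite sign. We use the following result.

**Commutativity** [9, Theorem 1.24]. *For every $n$ and generic $q,t$, the operators $H_1,\dots,H_{n-1}$ commute as formal power series in $w$ whose coefficients are $q$-difference operators.*

We write the eigenvalue problem as

$$\mathcal O(z)\psi=\Lambda(z)\,\varphi\quad\text{for all }z, \tag{2}$$

with $\psi,\varphi$ independent of $z$. If $\mathcal O_0$ is invertible and $\Lambda_0\ne0$, this says $H_a\psi=(\Lambda_a/\Lambda_0)\psi$, where $\Lambda_a$ is the coefficient of $z^a$.

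**Fourier form.** Expand the product of $\vartheta_p$ by the Macdonald identity for $A^{(1)}_{n-1}$ [16], and then sum over $k$. A closely related determinant form appears in [8]. Up to a nonzero factor depending only on $p$, which we drop,

$$\mathcal O(z)=\sum_{\kappa\in Q}s_\kappa\,p^{m_\kappa}x^{\rho+\kappa}\,\Theta(z;t^{\rho+\kappa}T),\qquad \Theta(z;y)=\prod_i\theta(zy_i),\qquad m_\kappa=\frac{\kappa^2+2\rho\cdot\kappa}{2n}. \tag{3}$$

Here $s_\kappa$ is the sign of the map $i\mapsto i-\kappa_i$ if that map permutes $\mathbb Z/n$, and $s_\kappa=0$ otherwise. The product form shows that each monomial $p^{m_\kappa}x^\kappa$ that occurs is a product of the variables

$$x_2/x_1,\ \dots,\ x_n/x_{n-1},\ px_1/x_n. \tag{4}$$

In particular, $m_\kappa\geq0$ and $\rho\cdot\kappa\le(n-1)m_\kappa$.

Put $p=\varepsilon^n$ and $x_i=\varepsilon^iX_i$. Then $p^{m_\kappa}x^\kappa=\varepsilon^{\kappa^2/2}X^\kappa$. For

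$$\psi=x^\lambda\sum_{\nu\in Q}c_\nu X^\nu,\qquad \varphi=x^{\lambda+\rho}\sum_{\nu\in Q}\varphi_\nu X^\nu,\qquad y=q^\lambda t^\rho,\qquad\lambda\in\mathbb C^n,$$

equation (2) becomes

$$\boxed{\ \sum_{\kappa\in Q}s_\kappa\,\varepsilon^{\kappa^2/2}\,\Theta(z;yq^{\nu-\kappa}t^\kappa)\,c_{\nu-\kappa}=\Lambda(z)\,\varphi_\nu,\qquad\nu\in Q.\ } \tag{5}$$

A common factor in the $y_i$ can be absorbed into $z$, so we take $y\in Y=\{\prod y_i=1\}$. Then $\Theta(y):=\Theta(\cdot\,;y)$ lies in the space $V$ of holomorphic functions on $\mathbb C^*$ with $v(wz)=(-z)^{-n}v(z)$. The modes $v_0,\dots,v_{n-1}$ are coordinates on $V$, and we fix a Hermitian norm on it. The vectors $\Theta(y)$ and $\Theta(y')$ are proportional exactly when $y'$ is a permutation of $y$ modulo $w^Q$.

## 3. Mother functions

Assume that $q^k\notin w^{\mathbb Z}$ for $k\ne0$. Let $U_m\subset Y$ be the set where $q^ky_i/y_j\notin w^{\mathbb Z}$ for $i\ne j$ and $0<|k|\le m$. Put $U_\infty=\bigcap U_m$.

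**Lemma 1.** *For $y\in U_\infty$, equation (5) has a unique solution in power series in $\varepsilon$ with $c_0=\varphi_0=1$ and $c_\nu^{(0)}=\varphi^{(0)}_\nu=0$ for $\nu\ne0$. It satisfies $\Lambda^{(0)}=\Theta(y)$ and $c_\nu,\varphi_\nu=O(\varepsilon^{\|\nu\|})$. Its coefficients through order $m$ are holomorphic in $y\in U_m$ and in $t$. The series $x^{-\lambda}\psi$ and $x^{-\lambda-\rho}\varphi$ involve only monomials in the variables (4), and $\Lambda$ is a series in $p$.*

We call this solution the mother function.

*Proof.* At order $m\geq1$, (5) reads

$$c^{(m)}_\nu\Theta(yq^\nu)-\varphi_\nu^{(m)}\Theta(y)-\delta_{\nu,0}\Lambda^{(m)}=\text{terms of lower order}. \tag{6}$$

By induction the right side vanishes for $\|\nu\|>m$. For $\nu=0$ the equation determines $\Lambda^{(m)}$. For $0<\|\nu\|\le m$ and $y\in U_m$, the vectors $\Theta(yq^\nu)$ and $\Theta(y)$ are independent. All the assertions follow from this recursion once we know that the right side lies in their span.

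This is a closed condition on $U_m$. It therefore suffices to solve (5) on the dense set of $y\in U_\infty$ where all zero modes $\Theta_0(yq^\nu)$ are nonzero. For such $y$, the $H_a$ act on series in $\varepsilon$ whose coefficients are finite sums of monomials $x^\lambda X^\nu$.

At each order in $\varepsilon$, a matrix element of $[H_a,H_b]$ is meromorphic in $(y,q,t,w)$. It is regular at $w=0$, because $\Theta_0=1+O(w)$. Its Taylor series in $w$ is obtained by expanding the formal commutator in $\varepsilon$, so it vanishes for generic $q,t$. Hence the matrix element vanishes identically.

At $\varepsilon=0$ the $H_a$ are diagonal. A generic linear combination $H$ of them has an eigenvalue at $\nu=0$ different from those at all $\nu\ne0$. Formal perturbation theory gives an eigenvector $\psi$ of $H$, unique up to a scalar series. By commutativity it is an eigenvector of every $H_a$. Taking $\varphi$ proportional to $\mathcal O_0\psi$ solves (5). ∎

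**Leading coefficients.** Let $\alpha=(-1,1,0,\dots,0)$, $y_{12}=y_1/y_2$ and $\gamma_k=c^{(k)}_{k\alpha}$. At order $k$ and site $k\alpha$, only $\kappa=0$ and $\kappa=\alpha$ contribute to (5). Setting $z=1/y_2$ kills the right side and gives

$$\gamma_k(y_{12})=\prod_{j=0}^{k-1}\frac{\theta(q^jt)\,\theta(q^{-j}t^{-1}y_{12})}{\theta(q^{j+1})\,\theta(q^{-j-1}y_{12})}. \tag{7}$$

If $t\notin q^{\mathbb Z}w^{\mathbb Z}$, this function has a simple pole at $y_{12}=q^k$.

**Lemma 2.** *Up to a $z$-independent factor, $\Lambda$ is invariant, order by order in $\varepsilon$, under the shifts $y\to yw^\mu$ with $\mu\in Q$ and under all permutations of the $y_i$.*

The proof is in Appendix A.

## 4. Convergence

Define

$$\Omega_y(N)=\min\Big\{1,\ \operatorname{dist}\Big(q^k\frac{y_i}{y_j}\Big):\ |k|\le N,\ \ k\ne0\text{ or }i\ne j\Big\},\qquad \beta(y)=\sum_{j\ge0}2^{-j}\log\frac1{\Omega_y(2^j)}.$$

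The **Brjuno condition** is $\beta(y)<\infty$. We say that $q$ is Brjuno if the sum is finite when only the distances with $i=j$ are kept.

By the Borel–Cantelli lemma, almost every $q$ is Brjuno, whether it is taken in $\mathbb C^*$, on the unit circle or on the real axis. For such $q$, the same lemma gives $\beta(y)<\infty$ for almost every $y$, and $\beta(t^\rho)<\infty$ for almost every $t$.

**The Gaussian factor.** Let $\eta_i=\log|y_i|$ and

$$\mathcal N(y)=e^{\eta^2/2L},\qquad g(\nu)=\frac{2\eta\cdot\nu+A\nu^2}{2L},\qquad b=e^{B(B-A)/L}.$$

The norm of $\widehat\Theta(y)=\Theta(y)/\mathcal N(y)$ is invariant under $w^Q$. Since $Y/w^Q$ is compact, this norm is bounded above and away from zero. Expanding the square gives

$$\mathcal N(yq^{\nu-\kappa}t^\kappa)=\mathcal N(y)\,e^{(A-B)g(\nu-\kappa)+Bg(\nu)}\,b^{\kappa^2/2}. \tag{8}$$

Put $f(yq^\nu)=e^{(A-B)g(\nu)}c_\nu$, and let $f$ vanish elsewhere on $Y$. Then (5) becomes

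$$(\mathcal Mf)(yq^\nu)=\frac{\Lambda}{\mathcal N(y)}\,e^{-Bg(\nu)}\varphi_\nu,\qquad (\mathcal Mf)(u):=\sum_\kappa s_\kappa(b\varepsilon)^{\kappa^2/2}\,\widehat\Theta(uq^{-\kappa}t^\kappa)\,f(uq^{-\kappa}). \tag{9}$$

The operator $\mathcal M$ does not depend on $y$. For $|b\varepsilon|<1$ it is a bounded map from bounded functions on $Y$ to bounded $V$-valued functions.

**Theorem 1.** *Fix $n,q,t,w$ and $\beta_0<\infty$. There are $r,C>0$ such that, for every $y\in Y$ with $\beta(y)\le\beta_0$ and all $m,\nu$,*

$$|c_\nu^{(m)}|\le e^{(B-A)g(\nu)}r^{-m},\qquad|\varphi_\nu^{(m)}|\le Ce^{Bg(\nu)}r^{-m},\qquad|\Lambda^{(m)}|\le C\mathcal N(y)r^{-m}. \tag{10}$$

*The eigenvalue $\Lambda$ is holomorphic and nonzero for $|p|<r^n$, and (5) holds there with absolutely convergent sums. For fixed $|\varepsilon|<r$, every solution of (5) with this $\Lambda$ and with $e^{(A-B)g(\nu)}c_\nu\to0$ at infinity is a multiple of the mother function.*

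The proof is in Appendix B. Combined with [9, Theorem 1.25], it gives the convergence in $p$ of the Fourier coefficients of the stationary affine Laumon elliptic genus, normalized to have constant term $1$.

**Summing over the Fourier modes.** For $|\varepsilon|\le r/2$, (10) and Lemma 1 give

$$|c_\nu|\le2\,e^{(B-A)g(\nu)}\,(|\varepsilon|/r)^{\|\nu\|}. \tag{11}$$

If $A(A-B)>0$, for instance if $|q|<\min(1,|t|)$, the coefficients decay like a Gaussian. Then $x^{-\lambda}\psi$ is holomorphic on all of $(\mathbb C^*)^n$.

If $AB\le0$, the original series (1) applied to $\psi$ converges absolutely. Indeed, for $u\in Y$ the sum of the absolute values of the terms of $\Theta(z;u)$ is at most $C(z)\mathcal N(u)$. By (8) and (11), the full sum over $k,\kappa,\nu$ is at most a constant times

$$\sum_{\kappa,\nu}|b\varepsilon|^{\kappa^2/2}\,(|\varepsilon|/r)^{\|\nu\|}\,e^{Bg(\nu+\kappa)}\,|X^{\nu+\kappa}|.$$

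For $AB<0$ this is finite for all $X$. For $AB=0$ it is finite near the torus $|X_i|=e^{-B\eta_i/L}$. In these cases (2) is an identity between holomorphic functions.

**An arithmetic condition is needed.** Let $t\notin q^{\mathbb Z}w^{\mathbb Z}$, and let $\Gamma$ be the closure of $q^{\mathbb Z}$ in $\mathbb E$. By (7), the quantity $e^{(A-B)g(k\alpha)}|\gamma_k|$ is a function of $y_{12}\in\mathbb E$ that tends to infinity at $q^k$. For every $k_0$, the points $q^k$ with $k\ge k_0$ are dense in $\Gamma$.

By Baire's theorem there is thus a dense $G_\delta$ set of $y_{12}\in\Gamma\setminus q^{\mathbb Z}$ on which this quantity exceeds $k^k$ for infinitely many $k$. With the remaining coordinates generic, the formal mother function exists at these points, but (10) fails for every $r$.

## 5. Symmetric eigenfunctions and completeness

Now let $\lambda\in\mathbb Z^n$ be dominant, $\lambda_1\ge\dots\ge\lambda_n$. The total shift $\prod T_i$ commutes with the current, so we fix the degree $\sum\lambda_i$. All weights below have this degree. Write $\mathrm{mon}_\mu$ for the monomial symmetric function and $\mathrm{alt}_\mu=\sum_\sigma\operatorname{sgn}(\sigma)\,x^{\sigma(\mu+\rho)}$.

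Let $P_\lambda,\Phi_\lambda,\Lambda_\lambda$ denote $\psi,\varphi,\Lambda$ at $y=q^\lambda t^\rho$.

**Theorem 2.** *If $\beta(t^\rho)<\infty$, then Theorem 1 applies to every dominant $\lambda$. The function $P_\lambda$ is symmetric and $\Phi_\lambda$ is antisymmetric.*

*Proof.* The first claim follows from $\Omega_y(N)\ge\Omega_{t^\rho}(N+\lambda_1-\lambda_n)$. For the second we compare two formal solutions, as in [10].

Let $\mathcal S_h$ be the finite-dimensional span of the $\mathrm{mon}_\mu$ with $\mu$ dominant and $\rho\cdot\mu\le h$. The current changes sign under transpositions of the particles. By (3) and the inequality after (4), the coefficient of $p^m$ in $\mathrm{alt}_0^{-1}\mathcal O(z)$ therefore maps $\mathcal S_h$ into $\mathcal S_{h+(n-1)m}$. At $p=0$ this operator is triangular in the dominance order [3], since

$$\mathcal O(z)\,\mathrm{mon}_\mu\big|_{p=0}=\sum_{\mu'\in S_n\mu}\Theta(z;q^{\mu'}t^\rho)\,\mathrm{alt}_{\mu'}.$$

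Choose functionals $\ell,\ell'$ on $V$ such that $\ell(\Theta(yq^\nu))\neq0$ for all $\nu$, and such that $\ell'/\ell$ takes different values on $\Theta(y)$ and on $\Theta(yq^\nu)$ for every $\nu\ne0$. A generic pair will do. Consider the single equation

$$\ell'(\mathcal O)P=\Lambda'\,\ell(\mathcal O)P. \tag{12}$$

Formal perturbation theory gives a symmetric solution $P=\sum p^mP_m$. Here $P_0$ is $\mathrm{mon}_\lambda$ plus lower terms, and $P_m\in\mathcal S_{\rho\cdot\lambda+(n-1)m}$. Normalize $P$ so that its coefficient of $x^\lambda$ is $1$.

We have $p^mx^{\mu-\lambda}=\varepsilon^{nm-\rho\cdot(\mu-\lambda)}X^{\mu-\lambda}$. Hence $x^{-\lambda}P=1+O(\varepsilon)$, with finitely many monomials at each order in $\varepsilon$. By the choice of $\ell$ and $\ell'$, equation (12) has only one normalized solution of this form. The mother function is such a solution, so $P_\lambda=P$. The antisymmetry of $\Phi_\lambda$ follows from (2). ∎

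**The function spaces.** Put $g_0(\mu)=(2B\,\rho\cdot\mu+A\mu^2)/2L$. At $y=q^\lambda t^\rho$ we have $g(\nu)=g_0(\lambda+\nu)-g_0(\lambda)$. For $R>1$ define two Banach spaces, with sums over dominant $\mu$:

$$\mathcal B=\Big\{\sum f_\mu\mathrm{mon}_\mu:\ \sum|f_\mu|R^{\rho\cdot\mu}e^{(A-B)g_0(\mu)}<\infty\Big\},\qquad \mathcal B'=\Big\{\sum f_\mu\mathrm{alt}_\mu:\ \sum|f_\mu|R^{\rho\cdot\mu}e^{-Bg_0(\mu)}<\infty\Big\}.$$

For $|q|=1$ the weight in $\mathcal B$ is $(R/b)^{\rho\cdot\mu}$. For $R>b$ its elements are then symmetric functions holomorphic around the unit torus. For $A(A-B)>0$ they are holomorphic on $(\mathbb C^*)^n$.

**Theorem 3.** *Let $q$ be Brjuno, and suppose that none of $t,\dots,t^{n-1}$ lies in the closure of $q^{\mathbb Z}$ in $\mathbb E$. For all sufficiently large $R$ and all $|p|\le R^{-n}$, the following hold.*

*(a) The maps $\mathrm{mon}_\lambda\mapsto P_\lambda$ and $\mathrm{alt}_\lambda\mapsto\Phi_\lambda$ extend to automorphisms of $\mathcal B$ and $\mathcal B'$. Thus every element of $\mathcal B$ has a unique absolutely convergent expansion in the $P_\lambda$.*

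*(b) The current (3) is a bounded operator $\mathcal B\to\mathcal B'$, and $\mathcal O(z)P_\lambda=\Lambda_\lambda(z)\Phi_\lambda$.*

*(c) The $\Lambda_\lambda$ are pairwise non-proportional. Every nonzero $\psi\in\mathcal B$ that solves (2) with some $\Lambda\in V$ and $\varphi\in\mathcal B'$ is a multiple of a single $P_\lambda$.*

*(d) If also $|\widehat\Theta_0(q^\lambda t^\rho)|$ is bounded away from zero, then $\mathcal O_0$ is invertible. The $H_a$ are then bounded commuting operators on $\mathcal B$ with eigenbasis $P_\lambda$.*

The hypothesis on $t$ holds if $|q|=1$ and $|t|^l\notin|w|^{\mathbb Z}$ for $1\le l<n$. It also holds if $q,w$ are positive and no such $t^l$ is positive. The extra hypothesis in (d) holds for $|q|=1$ and small $w$.

*Proof.* The distances $\operatorname{dist}(q^kt^l)$ with $0<|l|<n$ are bounded below. Hence $\beta(q^\lambda t^\rho)$ is bounded uniformly in $\lambda$, and Theorem 1 applies with one $r$ and one $C$.

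(a) The coefficient of $x^{\lambda+\nu}$ in $P_\lambda$ is $\varepsilon^{\rho\cdot\nu}c_\nu$, which is holomorphic in $p$. Apply (11) on $|\varepsilon|=1/R$ and use the maximum principle. For $|p|\le R^{-n}$ this gives

$$\|P_\lambda-\mathrm{mon}_\lambda\|\le2\sum_{\nu\ne0}(rR)^{-\|\nu\|}\,\|\mathrm{mon}_\lambda\|\le\tfrac12\|\mathrm{mon}_\lambda\|$$

when $R$ is large. Since $\mathcal B$ is a weighted $\ell^1$ space, the map differs from the identity by an operator of norm at most $1/2$. The bound on $\varphi_\nu$ in (10) gives the same for $\Phi_\lambda$.

(b) We have $|p|^{m_\kappa}R^{\rho\cdot\kappa}\le R^{-\kappa^2/2}$. By (3) and (8), the weighted sum of the coefficients of $\mathcal O(z)x^{\mu'}$ is at most

$$\mathrm{const}\cdot R^{\rho\cdot\mu'}e^{(A-B)g_0(\mu')}\sum_\kappa(b/R)^{\kappa^2/2}.$$

For $R>b$ the sum converges, and the weight in front is largest at the dominant point of the orbit $S_n\mu'$. This proves boundedness. The eigenvalue equation is (5).

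(c) At $p=0$ the first claim is the non-resonance of $y$. Let $p\ne0$ and suppose that $\Lambda_\mu$ is proportional to $\Lambda_\lambda$. By (11), $P_\mu$ gives a solution of (5) at $y=q^\lambda t^\rho$ with the decay required in Theorem 1. So $P_\mu$ is proportional to $P_\lambda$, and $\mu=\lambda$ by (a). The second claim follows by expanding $\psi$ and $\varphi$ in the two bases.

(d) In these bases $\mathcal O_0$ is diagonal. The function $\mathcal N(q^\lambda t^\rho)$ is a constant times $e^{Ag_0(\lambda)}$. After normalizing the basis vectors, the moduli of the diagonal entries are therefore a constant times $|\widehat\Theta_0(q^\lambda t^\rho)+O(1/R)|$, uniformly in $\lambda$. For large $R$ they are bounded away from zero. ∎

## 6. Two particle $n=2$ case

Here $\kappa=j\alpha$, $s_\kappa=(-1)^j$ and $p=\varepsilon^2$. Equation (5) is

$$\sum_{j\in\mathbb Z}(-1)^j\varepsilon^{j^2}\,\theta(zy_1q^{j-k}t^{-j})\,\theta(zy_2q^{k-j}t^j)\,c_{(k-j)\alpha}=\Lambda(z)\,\varphi_{k\alpha}.$$

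At $p=0$ the solution is $c_{k\alpha}=\varepsilon^k\gamma_k$ in the variables (4). At $w=0$, formula (7) reduces to the two-particle Noumi–Shiraishi coefficient. The eigenvalue begins with

$$\Lambda(z)=\Theta(z;y_1,y_2)-p\Big[\gamma_1(y_{12})\,\Theta\Big(z;\frac{ty_1}q,\frac{qy_2}t\Big)+\gamma_1(y_{12}^{-1})\,\Theta\Big(z;\frac{qy_1}t,\frac{ty_2}q\Big)\Big]+O(p^2).$$

The symmetry $y_1\leftrightarrow y_2$ is visible here. At $p=0$ we get

$$\frac{\Lambda_1}{\Lambda_0}=-y_2\,\frac{\sum_kw^{k(k-1)}y_{12}^k}{\sum_kw^{k^2}y_{12}^k},$$

which is the eigenvalue found in [1], up to the sign of $z$. For $y_{12}=q^{\lambda_1-\lambda_2}t$ these values accumulate at one another. Nevertheless, Theorem 2 shows that each of them continues holomorphically in $p$ when $\beta(t^\rho)<\infty$.

## 7. Conclusion

For almost all parameters and any number of particles, the formal solution of the Dell system converges in $p$ at finite $w$. In the regime of Theorem 3 it is complete: the symmetric eigenfunctions form a basis, and there are no others in $\mathcal B$.

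The results have three limits. They hold for small $p$, and we do not find the exact radius. When $AB>0$ we prove the Dell equation for the Fourier coefficients, in the form (5), and do not claim that (1) converges pointwise. When some $t^l$ with $0<l<n$ lies in the closure of $q^{\mathbb Z}$, we obtain convergence for each diagram with a radius depending on the diagram, and completeness remains open.

## Appendix A. Symmetry of the eigenvalue

**Elimination of sites.** Both Appendices use the following Schur complement. Take a functional $\ell$ on $V$ and a vector $e$ with $\ell(e)=1$. Put $W=\ker\ell$, and for $\xi\in W$ define

$$\Pi_\xi v=v-\ell(v)(e+\xi)\in W.$$

If $\Lambda$ is proportional to $e+\xi$, applying $\Pi_\xi$ to (5) or (9) removes $\varphi$. What remains is a system $Kf=0$ for a scalar vector $f$, with matrix entries in $W$.

Split the sites into sets $S$ and $Z$. Choose a functional $\chi_u$ on $W$ for each row $u\in Z$, so that the scalar matrix $G=\chi K_{ZZ}$ is invertible. Then $Kf=0$ implies

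$$f_Z=-G^{-1}\chi K_{ZS}f_S,\qquad \big(K_{SS}-K_{SZ}G^{-1}\chi K_{ZS}\big)f_S=0. \tag{13}$$

The same implication holds modulo $\varepsilon^m$.

Call a matrix *local* if its entry linking $u$ to $uq^\nu$ is divisible by $\varepsilon^{\|\nu\|}$, and its entries linking different $q^Q$-orbits vanish. Our $K$ is local, and (13) preserves locality by the triangle inequality.

**Shifts and cyclic permutations.** For $\mu\in Q$, $\Theta(uw^\mu)$ is a constant times $u^{-\mu}\Theta(u)$. So replacing $y$ by $yw^\mu$ in (5) amounts to

$$c_\nu\to(q/t)^{\mu\cdot\nu}c_\nu,\qquad\varphi_\nu\to t^{-\mu\cdot\nu}\varphi_\nu,$$

together with a rescaling of $\Lambda$. Next, $s_\kappa$ is invariant under cyclic permutations of $\kappa$. By uniqueness in Lemma 1, $\Lambda$ is invariant under cyclic permutations of $y$. This proves Lemma 2 for $n=2$.

**A transposition.** Let $n\ge3$. By continuity in $t$ we may assume $t\notin q^{\mathbb Z}w^{\mathbb Z}$. Take $\ell(v)=v(1)$ and put $\bar\Lambda=\Lambda/\ell(\Lambda)$. Suppose that $\bar\Lambda$ is symmetric in $y$ below order $m\ge1$. Let $\sigma_1$ exchange $y_1$ and $y_2$, and put

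$$\Delta(y)=\bar\Lambda^{(m)}(y)-\bar\Lambda^{(m)}(\sigma_1y)\in W.$$

We claim that $\Delta(y)$ vanishes at $z=1/y_l$ for every $l\ge3$.

Fix $k>m$, and let $y^\circ$ be a generic point of the hypersurface $y_1=q^ky_2$ in $Y$. Then $y^\circ q^{k\alpha}=\sigma_1y^\circ$, and $\Theta(y^\circ q^\nu)$ is proportional to $\Theta(y^\circ)$ only for $\nu=0$ and $\nu=k\alpha$. Also $y^\circ\in U_m$, its coordinates are distinct on $\mathbb E$, and $\Theta(1;y^\circ)\ne0$.

Take $e=\Theta(y^\circ)/\Theta(1;y^\circ)$ and write $\bar\Lambda(y)=e+E(y)$. Eliminate from (5) all sites except $0$ and $k\alpha$, choosing $\chi_\nu$ with $\chi_\nu\Pi_0\Theta(y^\circ q^\nu)\ne0$. We do this formally in $\varepsilon$, so each order involves finitely many sites. The row at $k\alpha$ becomes

$$\varepsilon^kJ(y,\xi)\,c_0+D(y,\xi)\,c_{k\alpha}=0.$$

The coefficients of the $W$-valued series $J$ and $D$ are holomorphic near $(y^\circ,0)$, and $D^{(0)}=\Pi_\xi\Theta(yq^{k\alpha})$.

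For $y\in U_\infty$ near $y^\circ$, insert the mother functions based at $y$ and at $yq^{k\alpha}$. They give, respectively,

$$J(y,E(y))=-\varepsilon^{-k}c_{k\alpha}\,D(y,E(y)),\qquad D\big(y,E(yq^{k\alpha})\big)=O(\varepsilon^{2k}). \tag{14}$$

The first relation implies $J\wedge D=0$ at $\xi=E(y)$. Modulo $\varepsilon^{m+1}$, this identity and the second relation extend to $y^\circ$ by continuity. At $y^\circ$ the second relation gives

$$D(y^\circ,E(y^\circ))\equiv-\Theta(1;y^\circ)\,\varepsilon^m\Delta(y^\circ)\pmod{\varepsilon^{m+1}}.$$

Therefore $J^{(0)}(y^\circ,0)\wedge\Delta(y^\circ)=0$.

The first relation in (14) also gives

$$J^{(0)}(y^\circ,0)=-\lim_{y\to y^\circ}\gamma_k(y_{12})\Big[\Theta(yq^{k\alpha})-\frac{\Theta(1;yq^{k\alpha})}{\Theta(1;y)}\,\Theta(y)\Big].$$

The bracket vanishes at $z=1/y_l$ for $l\geq3$. At $z=1/y_2$ it equals $\theta(q^{-k}y_{12})\,\theta(q^k)\prod_{l\ge3}\theta(y_l/y_2)$. This has a simple zero at $y_{12}=q^k$, which cancels the simple pole of (7). So $J^{(0)}(y^\circ,0)$ is nonzero and vanishes at $1/y_l^\circ$ for $l\ge3$. Being proportional to it, $\Delta(y^\circ)$ vanishes at these points too.

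Thus the value of $\Delta(y)$ at $z=1/y_l$ is a meromorphic section of a line bundle on the compact torus $Y/w^Q$ that vanishes on infinitely many distinct hypersurfaces, one for each $k>m$. It is identically zero, which proves the claim.

**All permutations.** By cyclic invariance, the claim holds for every adjacent transposition that fixes the index $l$. Hence $\bar\Lambda^{(m)}(1/y_n;y)$ is symmetric in $y_1,\dots,y_{n-1}$.

Let $y'$ be any permutation of $y$. For each $l$, rotate both vectors cyclically so that the entry $y_l$ comes last. This shows that $\bar\Lambda^{(m)}(y')-\bar\Lambda^{(m)}(y)$ vanishes at every $1/y_l$. For generic $y$ it is therefore a multiple of $\Theta(y)$. It also vanishes at $z=1$, so it is zero. Induction on $m$ proves Lemma 2. ∎

## Appendix B. The small divisor estimate

Fix $y$ with $\beta(y)\le\beta_0$. All constants depend only on $n,q,t,w,\beta_0$. The sites are now all the points of $Y$. Vectors carry the supremum norm, and the norm of a matrix is the supremum of its absolute row sums.

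**Resonant sets.** Take $e=\Theta(y)/|\Theta(y)|$ and $\ell=\langle\cdot,e\rangle$, and put

$$\zeta(u)=\frac{\Theta(u)}{\ell(\Theta(u))}-e\in W.$$

The map $u\mapsto[\Theta(u)]\in\mathbb P(V)$ is a local biholomorphism wherever the $u_i$ are distinct on $\mathbb E$. Indeed, if $\sum a_i\,\partial_{\log u_i}\Theta$ is a multiple of $\Theta$, setting $z=1/u_i$ gives $a_i=0$.

We have $\operatorname{dist}(y_i/y_j)\ge e^{-\beta_0}$. By compactness there are constants $\delta_*,C_*>0$ with two properties. The ball $|\zeta|<\delta_*$ is the biholomorphic image of a neighbourhood of $y$. Moreover, if $|\zeta(u)|<\delta_*$, then $\operatorname{dist}(u_i/y_{\sigma(i)})\le C_*|\zeta(u)|$ for some permutation $\sigma$ and all $i$.

Put

$$\delta=\min\Big(\delta_*,\frac1{2C_*},10^{-3}\Big),\qquad\delta_j=\delta\,8^{-j}\,\Omega_y(2^{j+1}),\qquad S_j=\{u\in Y:|\zeta(u)|<\delta_j\}.$$

Then $\delta_{j+1}\le\delta_j/8$ and $2C_*\delta_j\le\Omega_y(2^{j+1})$. The triangle inequality gives $S_j\subset U_{2^{j+1}}$ and

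$$u,\ uq^\nu\in S_j,\quad\nu\ne0\qquad\Longrightarrow\qquad\|\nu\|>2^{j+1}. \tag{15}$$

For the second statement, choose $i$ with $\nu_i\neq0$. Then $\operatorname{dist}(q^{\nu_i}y_{\sigma(i)}/y_{\sigma'(i)})<\Omega_y(2^{j+1})$ for suitable $\sigma,\sigma'$, which forces $|\nu_i|>2^{j+1}$.

By Lemma 2, the formal eigenvalue at $u\in S_j$ depends only on $\zeta=\zeta(u)$:

$$\frac{\Lambda(u)}{\ell(\Lambda(u))}=e+E(\zeta,\varepsilon),\qquad E(\zeta,0)=\zeta.$$

The coefficients of $E$ through order $2^{j+1}$ are holomorphic on $|\zeta|<\delta_j$. Let $h_j(\zeta,\varepsilon)$ be the sum of the terms of $E$ of order less than $2^j$.

**The inductive statement.** We choose $r_0$ below and put

$$r_{j+1}=r_j\,\delta_{j+2}^{3/2^j},\qquad \iota_0=\frac1{200},\qquad\iota_{j+1}=\iota_j+\delta_{j+2}\le\frac1{100},$$

$$\mathcal D_j=\{(\varepsilon,\xi):\ |\varepsilon|<r_j,\ \ |\xi-h_j(0,\varepsilon)|<\delta_j/2\}.$$

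The sum $\sum2^{-j}\log(1/\delta_{j+2})$ is bounded in terms of $\beta_0$. Hence $r_\infty=\lim r_j$ is bounded below by a positive multiple of $r_0$.

Starting from $\Pi_\xi\mathcal Mf=0$, we eliminate successively the sites outside $S_0,S_1,\dots$ by (13). At stage $j$ this gives

$$K_j(f|_{S_j})=0,\qquad f=F_j(f|_{S_j}). \tag{16}$$

Let $D_j(u;\varepsilon,\xi)$ be the diagonal entries of $K_j$. We prove the following by induction.

1. $K_j$ and $F_j$ are holomorphic on $\mathcal D_j$, $K_j$ is local, $\|K_j\|\le\iota_j$ and $\|F_j\|\le1$.
2. $|h_j(\zeta,\varepsilon)-h_j(0,\varepsilon)-\zeta|\le\iota_j|\zeta|$ for $|\zeta|<\delta_j$ and $|\varepsilon|<r_j$.
3. $\|\partial_\xi D_j(u)+\mathrm{Id}\|\le\iota_j$ on $\mathcal D_j$, for $u\in S_j$.
4. On $\mathcal D_j$, for $u\in S_j$ and $\zeta=\zeta(u)$,
$$|D_j(u;\varepsilon,\xi)-(h_j(\zeta,\varepsilon)-\xi)|\le\iota_j|h_j(\zeta,\varepsilon)-\xi|+\delta_{j+1}/100.$$

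**The first elimination.** At $\varepsilon=0$ the matrix $\Pi_\xi\mathcal M$ is diagonal, with entries $\Pi_\xi\widehat\Theta(u)$. For $u\in S_0$, divide the row by $\ell(\widehat\Theta(u))$, which is bounded away from zero. The entry becomes $\zeta(u)-\xi$.

For $u\notin S_0$, let $\chi_u$ be the unit functional along $\Pi_0\widehat\Theta(u)$. Here $|\Pi_0\widehat\Theta(u)|\ge\delta_0|\ell(\widehat\Theta(u))|$. So for $|\xi|<3\delta_0/4$,

$$|\chi_u\Pi_\xi\widehat\Theta(u)|\ge\tfrac14|\Pi_0\widehat\Theta(u)|\ge\mathrm{const}\cdot\delta_0.$$

For small $\varepsilon$, the block $G$ is thus invertible by a Neumann series, and $K_0=\operatorname{diag}(\zeta(u)-\xi)+O(\varepsilon)$ uniformly. Since $h_0=\zeta$, statements 1–4 hold once $r_0<1/b$ is small enough. Statement 3 uses Cauchy's inequality in $\xi$. The choice of $r_0$ is uniform in $y$, because $\delta_0$ and $\delta_1$ are bounded below in terms of $\beta_0$.

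Now assume 1–4 at stage $j$, and write $d=\delta_{j+2}$. By the Schwarz lemma, a function bounded by $1$ on $|\varepsilon|<r_j$ and divisible by $\varepsilon^{2^j}$ is bounded by $d^3$ on $|\varepsilon|<r_{j+1}$.

**The next terms of the eigenvalue.** Let $u\in S_{j+1}$ and $\zeta=\zeta(u)$. By statement 2, the point $(\varepsilon,h_j(\zeta,\varepsilon))$ lies in $\mathcal D_j$ for $|\varepsilon|<r_j$.

Take the mother function based at $u$, normalized as in (9) and truncated below order $2^{j+1}$. By Lemma 1 and (15), its restriction to $S_j$ is the unit vector at $u$. So (16) gives

$$D_j(u;\varepsilon,E(\zeta,\varepsilon))\equiv0\pmod{\varepsilon^{2^{j+1}}}.$$

Since $E-h_j=O(\varepsilon^{2^j})$, it follows that $D_j(u;\varepsilon,h_j)$ is divisible by $\varepsilon^{2^j}$, and that

$$h_{j+1}-h_j\equiv-(\partial_\xi D_j)^{-1}D_j\big|_{\xi=h_j(\zeta,\varepsilon)}\pmod{\varepsilon^{2^{j+1}}}.$$

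By statements 1 and 3, the right side is holomorphic and bounded by $1$ on $|\varepsilon|<r_j$. The left side has at most $2^j$ terms, all of order at least $2^j$. Cauchy's inequality and the Schwarz lemma give, for $|\varepsilon|<r_{j+1}$,

$$|h_{j+1}-h_j|\le2^jd^3\le d^2,\qquad|D_j(u;\varepsilon,h_j(\zeta,\varepsilon))|\le d^3. \tag{17}$$

The first bound holds on the whole ball $|\zeta|<\delta_{j+1}$. By the Schwarz lemma in $\zeta$, the values of $h_{j+1}-h_j$ at $\zeta$ and at $0$ differ by at most $2d^2|\zeta|/\delta_{j+1}\le d|\zeta|$. This proves statement 2 at stage $j+1$.

**The next elimination.** We work on

$$\mathcal D'=\{|\varepsilon|<r_{j+1},\ \ |\xi-h_j(0,\varepsilon)|<\tfrac23\delta_{j+1}\}\subset\mathcal D_j.$$

For $u\in S_j\setminus S_{j+1}$ we have $|\zeta(u)|\ge\delta_{j+1}$. Statements 2 and 4 then give $|D_j(u)-\zeta(u)|\le\frac34|\zeta(u)|$. If $\chi_u$ is the unit functional along $\zeta(u)$, it follows that $|\chi_uD_j(u)|\ge\delta_{j+1}/4$.

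By locality and (15), the off-diagonal part of $K_j$ is divisible by $\varepsilon^{2^{j+1}}$. The Schwarz lemma, applied at fixed $\xi-h_j(0,\varepsilon)$, bounds its norm by $d^3$ on $\mathcal D'$.

Hence $G$ is invertible, with $\|G^{-1}\|\le5/\delta_{j+1}\le1/d$. Formula (13) yields $K_{j+1}$ and $F_{j+1}$ with

$$\big\|K_{j+1}-K_j|_{S_{j+1}}\big\|\le d^2,\qquad\|F_{j+1}\|\le\|F_j\|\qquad\text{on }\mathcal D'. \tag{18}$$

By (17), $\mathcal D_{j+1}$ lies in $\mathcal D'$ with a margin of at least $d$ in $\xi$. So (18) proves statement 1, and Cauchy's inequality in $\xi$ proves statement 3.

For statement 4, let $u\in S_{j+1}$ and $(\varepsilon,\xi)\in\mathcal D_{j+1}$. Integrate statement 3 for $D_j$ along the segment from $h_j(\zeta,\varepsilon)$ to $\xi$, and use (17). This gives

$$|D_j(u;\varepsilon,\xi)-(h_j-\xi)|\le\iota_j|h_j-\xi|+d^3.$$

Now replace $D_j,h_j$ by $D_{j+1},h_{j+1}$, using (17) and (18). The total additive error is at most $4d^2\le d/100$. The induction is complete.

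**End of the proof of Theorem 1.** By (17), the polynomials $h_j(0,\varepsilon)$ converge uniformly on $|\varepsilon|<r_\infty$. Their limit is the sum of the series $E(0,\varepsilon)$, and $(\varepsilon,E(0,\varepsilon))\in\mathcal D_j$ for every $j$.

Let $f$ be the normalized mother function based at $y$, and let $\mathbf 1_y$ be the unit vector at $y$. By (15) and (16),

$$f\equiv F_j(\varepsilon,E(0,\varepsilon))\,\mathbf 1_y\pmod{\varepsilon^{2^{j+1}}}.$$

The right side is holomorphic and bounded by $1$ on $|\varepsilon|<r_\infty$. Since $j$ is arbitrary, $|f^{(m)}|\le r_\infty^{-m}$ for all $m$. This is the first bound in (10).

By (9),

$$\frac\Lambda{\mathcal N(y)}=(\mathcal Mf)(y),\qquad e^{-Bg(\nu)}\varphi_\nu=\frac{\ell\big((\mathcal Mf)(yq^\nu)\big)}{\ell\big((\mathcal Mf)(y)\big)}.$$

The function $\mathcal Mf$ is uniformly bounded on a fixed disc in $\varepsilon$. The denominator equals $|\widehat\Theta(y)|+O(\varepsilon)$, so it is bounded away from zero on a smaller fixed disc. Cauchy's inequality there gives the other two bounds in (10), and shows that $\Lambda\ne0$. We take $r$ to be the radius of this smaller disc. The formal identity (5) then holds for the convergent sums.

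Finally, fix $|\varepsilon|<r$, and let $\tilde f$ be a solution on the orbit of $y$ that has the same eigenvalue and tends to zero at infinity. Subtract a multiple of $f$ so that $\tilde f(y)=0$. By (16), $\|\tilde f\|\le\sup_{S_j}|\tilde f|$. By (15), the right side tends to zero as $j\to\infty$. Hence $\tilde f=0$. ∎

## References

[1] H. Awata, H. Kanno, A. Mironov, A. Morozov, *On a complete solution of the quantum Dell system*, arXiv:1912.12897.

[2] H. W. Braden, A. Marshakov, A. Mironov, A. Morozov, *On double-elliptic integrable systems 1*, Nucl. Phys. B573 (2000) 553.

[3] P. Koroteev, Sh. Shakirov, *The quantum DELL system*, arXiv:1906.10354.

[4] M. Noumi, J. Shiraishi, *A direct approach to the bispectral problem for the Ruijsenaars–Macdonald q-difference operators*, arXiv:1206.5364.

[5] J. Shiraishi, *Affine screening operators, affine Laumon spaces, and conjectures concerning non-stationary Ruijsenaars functions*, arXiv:1903.07495.

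[6] H. Awata, H. Kanno, A. Mironov, A. Morozov, *Elliptic lift of the Shiraishi function as a non-stationary double-elliptic function*, arXiv:2005.10563.

[7] A. Mironov, A. Morozov, Y. Zenkevich, *Duality in elliptic Ruijsenaars system and elliptic symmetric functions*, arXiv:2103.02508.

[8] A. Grekov, A. Zotov, *Characteristic determinant and Manakov triple for the double elliptic integrable system*, arXiv:2010.08077.

[9] P. Koroteev, *The Diamond of Integrability*, arXiv:2612.14966.

[10] E. Langmann, M. Noumi, J. Shiraishi, *Construction of eigenfunctions for the elliptic Ruijsenaars difference operators*, arXiv:2012.05664.

[11] D. I. Krotkov, V. P. Spiridonov, *Infinite elliptic hypergeometric series: convergence and difference equations*, arXiv:2307.08002.

[12] P. Arnaudo, G. Bonelli, A. Tanzini, *On the convergence of Nekrasov functions*, arXiv:2212.06741; B. Le Floch, *Convergence of Nekrasov instanton sum with adjoint matter*, arXiv:2602.19425.

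[13] J. Fröhlich, T. Spencer, P. Wittwer, *Localization for a class of one dimensional quasi-periodic Schrödinger operators*, Commun. Math. Phys. 132 (1990) 5.

[14] I. Kachkovskiy, L. Parnovski, R. Shterenberg, *Convergence of perturbation series for unbounded monotone quasiperiodic operators*, arXiv:2006.00346.

[15] A. D. Brjuno, *Analytical form of differential equations*, Trans. Moscow Math. Soc. 25 (1971) 131.

[16] I. G. Macdonald, *Affine root systems and Dedekind's η-function*, Invent. Math. 15 (1972) 91.
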